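\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest*}{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dft}{\operatorname{def}}

\title{Host--Kra factors as obstructions to disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be ergodic measure preserving systems, and let $\F_Y(X)$ be the largest factor of $X$ that is also a factor of a countable self-joining of $Y$. For every $k$ we construct zero entropy systems $X$ and $Y$ whose ergodic $k$-fold self-joinings are disjoint, although $\F_Y(X)$ and $\F_X(Y)$ are both non-trivial (Theorem \ref{example:thm}). This answers a question of Kousek and all of its higher order analogues. We also prove that the Host--Kra factor $Z_{n-1}(X)$ is exactly the part of $X$ that can be recovered from a joining of $n$ systems all of whose self-joinings are disjoint from $X$. In particular, inverse limits of nilsystems can be characterized in terms of disjointness alone.
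\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the structure that several measure preserving systems can reveal about an ergodic system $X$ when none of them reveals anything by itself. Furstenberg \cite{F67} introduced disjointness and asked whether it is the same as having no common factor. Rudolph \cite{R} showed that it is not. It is nevertheless true that if two systems are not disjoint, then each has a non-trivial common factor with a self-joining of the other \cite{GTW,LPT}. Kousek \cite{K} recently disproved the converse, and asked whether it can be restored by assuming that the two-fold self-joinings are disjoint as well.

We obtain three main results. The first is a negative answer to this question: disjointness of the $k$-fold self-joinings is not enough for any $k$ (Theorem \ref{example:thm}). The second shows that all the nilfactors of an arbitrary ergodic system can be hidden from the $k$-fold self-joinings of a weakly mixing system, and still appear in its self-joinings of higher order (Theorem \ref{hidden:thm}). The third is an if and only if statement. A factor of $X$ can be recovered from $n$ systems whose self-joinings are all disjoint from $X$ precisely when it lies in the Host--Kra factor of order $n-1$ (Theorem \ref{Main:thm}).

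\subsection{Disjointness of higher order}
A \emph{system} $X=(X,\mu,T)$ is an invertible measure preserving transformation of a standard probability space. We identify factors with invariant $\sigma$-algebras, write $Z\leq Z'$ for inclusion of factors, and write $Tf$ for $f\circ T$. Functions are real valued, except when we discuss eigenfunctions.

\begin{defn}[Joinings]
A \emph{joining} of finitely or countably many systems is an invariant measure on their product with the given marginals. We regard it as a system. A joining of $k$ copies of $Y$ is a \emph{$k$-fold self-joining} of $Y$. It is a self-joining \emph{over} a factor $\Omega$ of $Y$ if all $k$ coordinates have almost surely the same image in $\Omega$. Two systems are \emph{disjoint} if the product measure is their only joining.
\end{defn}

\begin{defn}[The $Y$-factor of $X$]\cite{LRR}
We denote by $\F_Y(X)$ the factor of $X$ generated by all the factors of $X$ that are isomorphic to a factor of a countable self-joining of $Y$.
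\end{defn}

The result of Glasner, Thouvenot and Weiss \cite{GTW} and of Lema\'nczyk, Parreau and Thouvenot \cite{LPT} mentioned above says that $X$ and $Y$ are disjoint whenever $\F_Y(X)$ or $\F_X(Y)$ is trivial. De la Rue asked whether the converse holds (see \cite[Question 1.3]{K}). Kousek \cite[Theorem 1.4]{K} found disjoint zero entropy systems for which both factors are non-trivial. In his examples these factors already appear in two-fold self-joinings, which suggests the following stronger forms of disjointness.

\begin{defn}[Disjointness of higher order]
Let $k\geq1$.
\begin{itemize}
\item We say that $Y$ is \emph{$k$-fold disjoint from $X$} if every $k$-fold self-joining of $Y$ is disjoint from $X$.
\item We say that $Y$ is \emph{totally disjoint from $X$} if this holds for every $k$.
\item Two ergodic systems $X$ and $Y$ are \emph{mutually $k$-fold disjoint} if every ergodic $k$-fold self-joining of $X$ is disjoint from every ergodic $k$-fold self-joining of $Y$.
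\end{itemize}
\end{defn}

By repeating a coordinate, we see that these conditions become stronger as $k$ grows. The first notion with $k=2$ goes back to Furstenberg, Peres and Weiss \cite{FPW}. The last one with $k=2$ is called double disjointness in \cite{K}.

\begin{quest*}[{Kousek \cite[Question 2.4]{K}}]
Suppose that $X$ and $Y$ are mutually $2$-fold disjoint. Must one of $\F_Y(X)$ and $\F_X(Y)$ be trivial?
\end{quest*}

Kousek expected the answer to be negative, also when $2$ is replaced by any larger integer.

\subsection{Cubic systems and the Host--Kra factors}
We recall the definitions of Host and Kra \cite{HK}. Write $[N]=\{1,\dots,N\}$, and identify the vertices of the $N$-dimensional cube with the subsets $B\subseteq[N]$.

\begin{defn}[Cubic measures and seminorms]
Let $X$ be ergodic, and let $X^{[N]}$ be the space of all tuples $(x_B)_{B\subseteq[N]}$ of points of $X$. Set $\mu^{[0]}=\mu$. The measure $\mu^{[N+1]}$ on $X^{[N+1]}=X^{[N]}\times X^{[N]}$ is the relatively independent square of $\mu^{[N]}$ over the $\sigma$-algebra of $T\times\dots\times T$-invariant sets. A \emph{face transformation} applies $T$ to the coordinates in a face of codimension one and fixes the others. For $f\in L^\infty(X)$ set
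\[
\|f\|_{U^1}=\Big|\int f\,d\mu\Big|,\qquad
\|f\|_{U^{n+1}}^{2^{n+1}}=\lim_{M\to\infty}\frac1M\sum_{t=0}^{M-1}\|f\cdot T^tf\|_{U^n}^{2^n}.
\]
\end{defn}

For $s\geq0$ there is a unique factor $Z_s(X)$ such that $E(f|Z_s(X))=0$ if and only if $\|f\|_{U^{s+1}}=0$ \cite[Lemma 4.3]{HK}. These factors increase with $s$. The factor $Z_0(X)$ is trivial and $Z_1(X)$ is the Kronecker factor. We write $Z_\infty(X)$ for the factor generated by all of them. We say that $X$ is \emph{of order $s$} if $X=Z_s(X)$. The system $Z_s(X)$ is always of order $s$.

\begin{prop}[Properties of the cubic measures]\cite[Sections 3 and 4]{HK}\label{cube:prop}
Let $X$ be ergodic and let $N\geq1$.
\begin{enumerate}[(i)]
\item The measure $\mu^{[N]}$ is invariant under the symmetries of the cube. It is invariant and ergodic under the group generated by the face transformations.
\item The projection of $\mu^{[N]}$ to a face of dimension $r$ is $\mu^{[r]}$.
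\item If $X$ is of order $s$, then each coordinate of $X^{[s+1]}$ is $\mu^{[s+1]}$-almost everywhere equal to a measurable function of the other coordinates.
\end{enumerate}
\end{prop}

Our proofs use nothing deeper than this proposition. The following theorem is needed only to interpret the results. See also Ziegler \cite{Z}.

\begin{thm}[Structure theorem]\cite[Theorem 10.1]{HK}\label{HK:thm}
Let $s\geq1$. An ergodic system is of order $s$ if and only if it is an inverse limit of $s$-step nilsystems\footnote{An $s$-step nilsystem is a translation on $G/\Gamma$ with its Haar measure, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a discrete co-compact subgroup.}.
\end{thm}

\subsection{Main results}
Our first result answers the question above. By a rotation we mean a rotation on a compact metrizable abelian group.

\begin{thm}[No finite order of disjointness suffices]\label{example:thm}
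Let $k\geq2$, and let $K_1$ and $K_2$ be any two disjoint ergodic rotations. Then there are ergodic zero entropy systems $X$ and $Y$ that are mutually $k$-fold disjoint and satisfy
\[
\F_Y(X)\cong K_1,\qquad \F_X(Y)\cong K_2.
\]
\end{thm}

Every counterexample must have eigenvalues, because of the following restriction.

\begin{thm}[The obstruction is distal]\label{distal:thm}
Let $X$ and $Y$ be mutually $2$-fold disjoint. If $D$ is a factor of $X$ such that the relatively independent square $X\times_DX$ is ergodic, then $\F_Y(X)\leq D$. In particular $\F_Y(X)$ is contained in the maximal distal factor of $X$.
\end{thm}

For the one-sided notion of disjointness we can prescribe $X$ arbitrarily, and hide much more than its Kronecker factor.

\begin{thm}[Hiding all the nilfactors]\label{hidden:thm}
Let $X$ be an ergodic system and let $k\geq1$. There is a weakly mixing zero entropy system $Y$ that is $k$-fold disjoint from $X$ and satisfies
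\[
\F_Y(X)=Z_\infty(X).
\]
Moreover, $Z_1(X)$ is a factor of a $(k+1)$-fold self-joining of $Y$.
\end{thm}

Thus, if $X$ is not weakly mixing, then no two of the conditions ``$k$-fold disjoint from $X$'', $k=1,2,\dots$, are equivalent.

\begin{rem}
It is observed in \cite{K} that the question has a positive answer when one of the systems is weakly mixing. Theorem \ref{distal:thm} extends this observation. We point out that in \cite[Proposition 2.5]{K} the weak mixing hypothesis has to be placed on the other system. If $X$ is weakly mixing, then $\F_Y(X)$ is trivial by Theorem \ref{distal:thm}. Weak mixing of $Y$ does not imply that $\F_Y(X)$ is trivial. To see this, apply Theorem \ref{hidden:thm} to an ergodic rotation $X$, and recall that its ergodic self-joinings are isomorphic to $X$.
\end{rem}

Furstenberg \cite{F67} also asked whether a system that is disjoint from $Y_1$ and from $Y_2$ is disjoint from $Y_1\times Y_2$. This fails for rotations. Our last theorem determines the exact extent of the failure when products are replaced by joinings and disjointness by total disjointness. Recall that $(Y,\nu,S)$ is \emph{rigid} if $S^{q_m}h\to h$ for all $h\in L^2(Y)$, for some sequence $q_m\to\infty$.

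\begin{thm}[A characterization of the Host--Kra factors]\label{Main:thm}
Let $X$ be an ergodic system, let $Z$ be a factor of $X$ and let $n\geq2$. The following are equivalent.
\begin{enumerate}[(i)]
\item $Z\leq Z_{n-1}(X)$.
\item $Z$ is a factor of a joining of $n$ rigid weakly mixing systems, each of which is totally disjoint from $X$.
\item $Z$ is a factor of a joining of systems $Y_1,\dots,Y_n$, where $Y_j$ is $2^{j-1}$-fold disjoint from $X$.
\end{enumerate}
\end{thm}

Taking $Z=X$ and using Theorem \ref{HK:thm}, we obtain a description of nilsystems that mentions neither groups nor averages.

\begin{cor}
Let $s\geq1$. An ergodic system $X$ is an inverse limit of $s$-step nilsystems if and only if it is a factor of a joining of $s+1$ systems, each of which is totally disjoint from $X$.
\end{cor}

The next example shows why the obvious construction does not prove Theorem \ref{Main:thm}.

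\begin{example}[Rotations and skew shifts]
Let $1,\alpha,\beta$ be rationally independent. The rotation by $\alpha$ is a factor of the product of the rotations by $\beta$ and by $\alpha-\beta$, and each of these is totally disjoint from it. In the same way, the skew shift $T_\alpha(x,y)=(x+\alpha,y+x)$ on $\mathbb{T}^2$ is a factor of $T_\beta\times T_{\alpha-\beta}$. However, $T_\beta$ is not even $2$-fold disjoint from $T_\alpha$. Indeed, consider the self-joining of $T_\beta$ in which $x'=x+\alpha$ and $x,y,y'$ are independent. The map $y'-y$ is then a factor map onto the rotation by $\alpha$.
\end{example}

Two questions are not settled here. Furstenberg's question remains open for weakly mixing systems under ordinary disjointness (see \cite[Question 1.1]{K}). We also do not know whether the maximal distal factor in Theorem \ref{distal:thm} can be replaced by $Z_\infty(X)$.

\subsection{Overview of the paper}
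The main step is to split a system $Z$ of order $s$ into ``shares'', which determine $Z$ together and are nearly rigid separately. In Section \ref{red:sec} we state this step (Theorem \ref{share:thm}) and deduce the existence parts of Theorems \ref{hidden:thm} and \ref{Main:thm}. The deduction relies on two criteria for disjointness, proved in Section \ref{crit:sec}.

The shares are the $s$-dimensional faces of the cubic system $Z^{[N]}$ that contain the vertex $\emptyset$. Together they determine the opposite vertex $z_{[N]}$. We move the cube by face transformations, following an integer valued cocycle over a rigid base. The entries of the cocycle add up to $1$, so $z_{[N]}$ moves exactly by $T$. In Section \ref{cocycle:sec} we show that for a generic such cocycle there are times $q$ at which the whole displacement $q$ falls in a single direction. At these times every face that avoids this direction returns to where it started. Theorem \ref{share:thm} is proved in Section \ref{share:sec}. The converse statements are proved in Section \ref{finish:sec}, and Theorem \ref{example:thm} in Section \ref{example:sec}. Standard facts about joinings are collected in the appendix.

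Several of the ingredients have a history. The use of the cube with its face transformations as an extension of a system is due to Host \cite{H}, following Austin \cite{A}. Extensions driven by a cocycle into a non-compact group were used to study disjointness by Glasner and Weiss \cite{GW}, by Lema\'nczyk and Lesigne \cite{LL}, and by Lema\'nczyk and Parreau \cite{LP}. The word ``share'' refers to the analogy with Shamir's secret sharing \cite{Sh}, in which a value of a polynomial is recovered from several other values.

\section{Reduction to a statement about rigidity}\label{red:sec}
From now on a \emph{sequence} $\q=(q_m)$ is a strictly increasing sequence of positive integers. If $q_1>1$, we write $\q-1$ for $(q_m-1)$. We need a quantitative variant of the usual notion of partial rigidity.

\begin{defn}[Rigidity defect]
The \emph{defect} of a system $(Y,\nu,S)$ along $\q$ is
\[
\dft_\q(Y)=\sup_{\xi,L}\ \limsup_{m\to\infty}\ \nu\big\{y:\ \xi(S^{\ell q_m}y)\neq\xi(y)\text{ for some }1\leq\ell\leq L\big\},
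\]
where $L$ ranges over the positive integers and $\xi$ over the measurable maps on $Y$ with finitely many values.
\end{defn}

Note that $\dft_\q(Y)=0$ if and only if $S^{q_m}h\to h$ for all $h\in L^2(Y)$. In this case we say that $Y$ is \emph{rigid along $\q$}.

\begin{lem}[Properties of the defect]\label{defect:lem}\leavevmode
\begin{enumerate}[(i)]
\item The defect does not increase when we pass to a factor or to a subsequence. It is not affected by finitely many terms of the sequence.
\item If $W$ is a joining of finitely or countably many systems $Y_i$, then $\dft_\q(W)\leq\sum_i\dft_\q(Y_i)$.
\item If $Y$ is ergodic and $\dft_\q(Y)<1$, then $Y$ has zero entropy.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. For (ii), fix $L$. Changing $\xi$ on a set of measure $\eta$ changes the probability in the definition by at most $(L+1)\eta$. We may therefore assume that $\xi$ is a function of $\xi_1(y_1),\dots,\xi_r(y_r)$, where each $\xi_i$ has finitely many values. The claim now follows from the union bound.

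For (iii), an ergodic system of positive entropy has a non-trivial Bernoulli factor by Sinai's theorem. This factor is mixing and non-atomic. Taking $\xi$ with $r$ equally likely values shows that its defect is at least $1-1/r$ for every $r$. Now use (i).
\end{proof}

\begin{defn}[Averaging sequences]
A sequence $\q$ is \emph{averaging} for $X$ if for every $f\in L^2(X)$ with $\int f\,d\mu=0$,
\[
\lim_{L\to\infty}\ \limsup_{m\to\infty}\ \Big\|\frac1{L+1}\sum_{\ell=0}^LT^{\ell q_m}f\Big\|_{L^2(X)}=0.
\]
\end{defn}

Subsequences of averaging sequences are averaging.

\begin{lem}\label{avg:lem}
Every ergodic system has an averaging sequence.
\end{lem}

\begin{proof}
List the eigenvalues of $X$ as $\zeta_1,\zeta_2,\dots$, allowing repetitions. Let $f_1,f_2,\dots$ be dense in the orthogonal complement of $L^2(Z_1(X))$. For each $m$, the set of $q$ such that $|\zeta_i^{q-1}-1|<1/m$ for all $i\leq m$ has bounded gaps. The spectral measure of each $f_i$ is continuous. By Wiener's lemma, the set of $q$ such that $|\langle T^{\ell q}f_i,f_i\rangle|<1/m$ for all $1\leq i,\ell\leq m$ has density one. Choose $q_m>q_{m-1}$ in both sets.

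Let $f$ have mean zero, and write $f=f'+f''$ with $f'=E(f|Z_1(X))$. For each $\ell\geq1$ we have $T^{\ell q_m}f'\to T^\ell f'$ and $\langle T^{\ell q_m}f'',f''\rangle\to0$. Hence the $\limsup$ in the definition is at most
\[
\Big\|\frac1{L+1}\sum_{\ell=0}^LT^\ell f'\Big\|+\frac{\|f''\|}{\sqrt{L+1}}.
\]
This tends to zero by the mean ergodic theorem.
\end{proof}

We reduce our constructions to two theorems. The first converts small defect into disjointness.

\begin{thm}[Criteria for disjointness]\label{crit:thm}
Let $X$ and $W$ be ergodic systems. They are disjoint in each of the following cases.
\begin{enumerate}[(i)]
\item The sequence $\q$ is averaging for $X$, and $\dft_\q(W)<1$.
\item We have $\dft_{\q-1}(X)+\dft_\q(W)<1$.
\end{enumerate}
\end{thm}

The second provides the shares.

\begin{thm}[Sharing a system of finite order]\label{share:thm}
Let $Z$ be an ergodic system of order $s\geq1$, and let $\q$ be any sequence.
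\begin{enumerate}[(i)]
\item There are weakly mixing systems $Y_1,\dots,Y_{s+1}$, each rigid along some subsequence of $\q$, such that $Z$ is a factor of a joining of $Y_1,\dots,Y_{s+1}$.
\item Let $N>s$ and $\varepsilon>s/N$. There are a weakly mixing system $Y$, a factor $\Omega$ of $Y$ and a subsequence $\q'$ of $\q$ such that:
\begin{itemize}
\item $Z$ is a factor of a $\binom Ns$-fold self-joining of $Y$;
\item $\Omega$ is rigid along $\q'$;
\item every finite self-joining of $Y$ over $\Omega$ has defect at most $\varepsilon$ along $\q'$. In particular $\dft_{\q'}(Y)\leq\varepsilon$.
\end{itemize}
\end{enumerate}
\end{thm}

\subsection{The existence statements, assuming Theorems \ref{crit:thm} and \ref{share:thm}}\label{exist:sec}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem \ref{Main:thm}]
Let $\q$ be averaging for $X$. Apply Theorem \ref{share:thm}(i) to $Z_{n-1}(X)$ and $\q$. Each of the resulting systems $Y_1,\dots,Y_n$ is rigid along a sequence that is averaging for $X$. By Lemma \ref{defect:lem}(ii) the same holds for their self-joinings. Theorem \ref{crit:thm}(i) shows that the ergodic ones are disjoint from $X$, and Lemma \ref{dec:lem} extends this to all of them.
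\end{proof}

\begin{proof}[Construction of the system $Y$ in Theorem \ref{hidden:thm}]
Set $N_1=k+1$. Choose integers $N_s>s$ for $s\geq2$, and numbers $\varepsilon_s>s/N_s$ for $s\geq1$, so that
\[
\varepsilon:=\sum_{s\geq1}\varepsilon_s<\frac1k.
\]
Let $\q^{(0)}$ be averaging for $X$. For $s=1,2,\dots$ apply Theorem \ref{share:thm}(ii) to $Z_s(X)$, $\q^{(s-1)}$, $N_s$ and $\varepsilon_s$. We obtain a system $Y_s$, a factor $\Omega_s$ and a subsequence $\q^{(s)}$. Let $\q$ be the diagonal sequence, which is averaging for $X$. Set
\[
Y=\prod_{s\geq1}Y_s,\qquad \Omega=\prod_{s\geq1}\Omega_s.
\]
The system $Y$ is weakly mixing. A self-joining of $Y$ over $\Omega$ is a joining of self-joinings of the $Y_s$ over $\Omega_s$. Hence Lemma \ref{defect:lem} gives
\begin{equation}\label{Y:eq}
\dft_\q(\Omega)=0,\qquad \dft_\q(W)\leq\varepsilon
\end{equation}
for every finite self-joining $W$ of $Y$ over $\Omega$.

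In particular $\dft_\q(Y)\leq\varepsilon$, so $Y$ has zero entropy. An arbitrary $k$-fold self-joining of $Y$ has defect at most $k\varepsilon<1$. By Theorem \ref{crit:thm}(i) and Lemma \ref{dec:lem}, $Y$ is $k$-fold disjoint from $X$.

Every self-joining of $Y_s$ extends to a self-joining of $Y$, by taking the other coordinates independent. So $Z_s(X)$ is a factor of a $\binom{N_s}s$-fold self-joining of $Y$, and for $s=1$ this is a $(k+1)$-fold self-joining. Therefore $Z_\infty(X)\leq\F_Y(X)$. The reverse inclusion is proved in Section \ref{finish:sec}.
\end{proof}

\section{Proof of Theorem \ref{crit:thm}}\label{crit:sec}
Both parts use weak limits of off-diagonal joinings. Part (ii) is a form of the classical method of playing two consecutive times against each other, as in Katok and Stepin \cite{KS} and del Junco \cite{dJ}.

Write $W=(W,\nu,S)$. By Lemma \ref{dec:lem} it is enough to show that every ergodic joining $\lambda$ of $X$ and $W$ is the product measure. Fix $L\geq1$. Let $\rho_m$ be the law of
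\[
(x_\ell,w_\ell)_{0\leq\ell\leq L}=(T^{\ell q_m}x,S^{\ell q_m}w)_{0\leq\ell\leq L},
\]
where $(x,w)$ has law $\lambda$. By Lemma \ref{compact:lem}, a subsequence of $(\rho_m)$ converges to an $(L+1)$-fold self-joining $\rho$ of $\lambda$.

If $\xi$ is a map on $W$ with finitely many values, then
\[
\rho\{\xi(w_0)=\dots=\xi(w_L)\}\geq1-\dft_\q(W).
\]
Let $\xi$ run through increasingly fine partitions which together separate points. We obtain
\begin{equation}\label{diag:eq}
\rho\{w_0=\dots=w_L\}\geq1-\dft_\q(W).
\end{equation}

\begin{proof}[Proof of (i)]
Let $E$ be the invariant set in \eqref{diag:eq}, and set $\delta=1-\dft_\q(W)>0$. Let $f\in L^\infty(X)$ have mean zero, and let $h$ be a function on $W$ with $|h|\leq1$. By Lemma \ref{cond:lem}, for each $0\leq\ell\leq L$,
\[
\rho(E)\int f(x)h(w)\,d\lambda=\int_Ef(x_\ell)h(w_\ell)\,d\rho=\int_Ef(x_\ell)h(w_0)\,d\rho.
\]
Averaging over $\ell$ and using the Cauchy--Schwarz inequality, we get
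\begin{align*}
\delta\,\Big|\int f(x)h(w)\,d\lambda\Big|
&\leq\Big\|\frac1{L+1}\sum_{\ell=0}^Lf(x_\ell)\Big\|_{L^2(\rho)}\\
&\leq\limsup_{m\to\infty}\Big\|\frac1{L+1}\sum_{\ell=0}^LT^{\ell q_m}f\Big\|_{L^2(X)}.
\end{align*}
The right hand side tends to zero as $L\to\infty$. Hence $\lambda=\mu\times\nu$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $L=1$. Since $T^{q_m}x=T^{q_m-1}(Tx)$, the argument that gave \eqref{diag:eq} also gives
\[
\rho\{x_1=Tx_0\}\geq1-\dft_{\q-1}(X).
\]
So the invariant set $E=\{x_1=Tx_0,\ w_1=w_0\}$ has positive measure. By Lemma \ref{cond:lem}, both $(x_0,w_0)$ and $(x_1,w_1)=(Tx_0,w_0)$ have law $\lambda$ under $\rho(\cdot|E)$. Thus $\lambda$ is $T\times\mathrm{Id}$-invariant. For bounded $f,h$ and every $M$ it follows that
\[
\int f(x)h(w)\,d\lambda=\int\Big(\frac1M\sum_{t=0}^{M-1}f(T^tx)\Big)h(w)\,d\lambda.
\]
Since $X$ is ergodic, the right hand side tends to $\int f\,d\mu\int h\,d\nu$.
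\end{proof}

\section{Generic cocycles over a rigid base}\label{cocycle:sec}
Throughout this section we fix a sequence $\q$, an integer $N\geq2$ and a group $\Sigma$ of permutations of $[N]$. In the applications $\Sigma$ is either trivial or the full symmetric group.

\subsection{The base}
We use the following result of Bergelson, del Junco, Lema\'nczyk and Rosenblatt, and of Eisner and Grivaux.

\begin{thm}\cite{BJLR,EG}
If $q_{m+1}/q_m\to\infty$, then there is a non-atomic weakly mixing system that is rigid along $\q$.
\end{thm}

Replace $\q$ by a subsequence with this growth, and let $\Omega_0$ be such a system. Let $(\Omega,\PP,R)$ be the product of $N$ copies of $\Omega_0$. It is weakly mixing and rigid along $\q$. The group $\Sigma$ acts on $\Omega$ by permuting the coordinates. This action preserves $\PP$, commutes with $R$, and is free outside a null set. There are $\Sigma$-invariant sets of arbitrarily small positive measure.

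For a $\Sigma$-invariant set $C$ of positive measure, define the time since the last visit to $C$, and the place of that visit, by
\[
\tau_C(\omega)=\min\{t\geq0:R^{-t}\omega\in C\},\qquad b_C(\omega)=R^{-\tau_C(\omega)}\omega.
\]
They are defined almost everywhere by ergodicity. The map $\tau_C$ is $\Sigma$-invariant, the map $b_C$ is $\Sigma$-equivariant, and
\begin{equation}\label{visit:eq}
\tau_C(R\omega)=\tau_C(\omega)+1,\qquad b_C(R\omega)=b_C(\omega)\qquad\text{if }R\omega\notin C.
\end{equation}

\subsection{The cocycles}
Let $V=\mathbb{Z}^{N+1}$, with basis $e_0,e_1,\dots,e_N$. The group $\Sigma$ acts on $V$ by $\sigma e_0=e_0$ and $\sigma e_i=e_{\sigma i}$. Set $d(v)=v_0+v_1+\dots+v_N$ and $V_0=\ker d$.

Let $\mathcal{C}$ be the set of measurable maps $c:\Omega\to V$ such that, almost everywhere,
\[
d(c(\omega))=1,\qquad c(\sigma\omega)=\sigma c(\omega)\quad\text{for all }\sigma\in\Sigma.
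\]
No integrability is assumed. The set $\mathcal{C}$ contains the constant map $e_0$, and it is complete for the metric $\PP(c\neq c')$. For $n\geq0$ we write $c^{(n)}=\sum_{i=0}^{n-1}c\circ R^i$.

\begin{defn}[Realizing a distribution]
Let $\pi$ be a finitely supported $\Sigma$-invariant probability measure on $[N]\times V_0$. We say that $c\in\mathcal{C}$ \emph{realizes} $\pi$ along a sequence $\q'$ if there are maps $(J_m,v_m):\Omega\to[N]\times V_0$ with law $\pi$ such that, for every $\ell\geq1$,
\[
\lim_{m\to\infty}\PP\big(c^{(\ell q'_m)}=\ell(q'_me_{J_m}+v_m)\big)=1.
\]
\end{defn}

\begin{prop}[Generic cocycles]\label{generic:prop}
For every such $\pi$, the set of $c\in\mathcal{C}$ that realize $\pi$ along some subsequence of $\q$ is residual in $\mathcal{C}$.
\end{prop}

\begin{proof}
For $L\geq1$, let $\mathcal{U}_L$ be the set of $c\in\mathcal{C}$ with the following property. There are a term $q=q_m$ with $m\geq L$, and a map $(J,v)$ with law $\pi$, such that
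\begin{equation}\label{UL:eq}
\PP\big(c^{(\ell q)}=\ell(qe_J+v)\text{ for all }1\leq\ell\leq L\big)>1-\frac1L.
\end{equation}
Every element of $\bigcap_L\mathcal{U}_L$ realizes $\pi$ along a subsequence of $\q$. Changing $c$ on a set of measure $\eta$ changes the left hand side of \eqref{UL:eq} by at most $Lq\eta$, so $\mathcal{U}_L$ is open. It remains to show that it is dense. Fix $c\in\mathcal{C}$ and $\eta>0$.

\textbf{Step 1: approximating $c$ by cocycles cohomologous to constants.} Let $C$ be $\Sigma$-invariant with $0<\PP(C)<\eta$. For $j\in[N]$ define
\[
u_j(\omega)=c^{(\tau_C(\omega))}(b_C(\omega))-\tau_C(\omega)e_j,\qquad c_j=e_j+u_j\circ R-u_j.
\]
The map $u_j$ takes values in $V_0$, so $d(c_j)=1$. By \eqref{visit:eq}, we have $c_j(\omega)=c(\omega)$ whenever $R\omega\notin C$. Moreover,
\begin{equation}\label{cj:eq}
c_{\sigma j}(\sigma\omega)=\sigma c_j(\omega),\qquad c_j^{(n)}=ne_j+u_j\circ R^n-u_j.
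\end{equation}

\textbf{Step 2: choosing the time.} The map $u=(u_1,\dots,u_N)$ has countably many values, and $R$ is rigid along $\q$. So we can choose $q=q_m$ with $m\geq L$ and $q>1/\eta$, such that the set
\[
G=\{\omega:\ u(R^{\ell q}\omega)=u(\omega)\text{ for all }1\leq\ell\leq L\}
\]
has measure greater than $1-\frac1{2L}$.

\textbf{Step 3: choosing a slowly varying direction.} Let $C'$ be $\Sigma$-invariant with $0<\PP(C')<1/(2L^2q)$, and let $\beta$ be the law of $b_{C'}$. The measure $\beta$ is $\Sigma$-invariant. It is absolutely continuous with respect to $\PP$, because $b_{C'}^{-1}(E)\subseteq\bigcup_tR^tE$ for every set $E$. Hence $\beta$ is non-atomic, and $\Sigma$ acts freely $\beta$-almost everywhere.

Let $\Delta$ be a measurable fundamental domain for this action. Choose a map $\Phi:\Delta\to[N]\times V_0$ that has law $\pi$ under $\beta(\cdot|\Delta)$, and extend it $\Sigma$-equivariantly. Since $\pi$ is $\Sigma$-invariant, the extended map has law $\pi$ under $\beta$. Set $(J,v)=\Phi\circ b_{C'}$. This map is $\Sigma$-equivariant and has law $\pi$ under $\PP$.

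\textbf{Step 4: the perturbed cocycle.} Let $a$ be the indicator function of the set $\{\tau_{C'}\equiv-1\bmod q\}$. For $0\leq i<q$, the map $R^{-i}$ sends this set into $\{\tau_{C'}\equiv-1-i\bmod q\}$. These $q$ images are disjoint, so $\PP(a=1)\leq1/q$. Define
\[
c'(\omega)=c_{J(\omega)}(\omega)+a(\omega)v(\omega).
\]
Then $c'\in\mathcal{C}$ by \eqref{cj:eq}, and $\PP(c'\neq c)\leq\PP(C)+1/q<2\eta$.

Let $G'$ be the set of $\omega$ such that $R^i\omega\notin C'$ for all $1\leq i<Lq$. It has measure greater than $1-\frac1{2L}$. Let $\omega\in G'$. By \eqref{visit:eq}, along the points $\omega,R\omega,\dots,R^{Lq-1}\omega$ the pair $(J,v)$ is constant, and $\tau_{C'}$ increases by one at each step. Thus $a$ equals $1$ exactly once in every $q$ consecutive steps. Writing $j=J(\omega)$, we get
\[
(c')^{(\ell q)}(\omega)=c_j^{(\ell q)}(\omega)+\ell v(\omega)\qquad(1\leq\ell\leq L).
\]
If also $\omega\in G$, then $c_j^{(\ell q)}(\omega)=\ell qe_j$ by \eqref{cj:eq}. Since $\PP(G\cap G')>1-1/L$, we conclude that $c'\in\mathcal{U}_L$.
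\end{proof}

\section{Proof of Theorem \ref{share:thm}}\label{share:sec}
Let $Z=(Z,\mu,T)$ be ergodic of order $s\geq1$ and let $N>s$. We keep the notation of the previous section.

\subsection{The shares}
The groups $V$ and $\Sigma$ act on $Z^{[N]}$ by
\[
(U^vz)_B=T^{v_0+\sum_{i\in B}v_i}z_B,\qquad(\sigma z)_{\sigma B}=z_B.
\]
The face transformations are the maps $U^{e_i}$ and $U^{e_0-e_i}$ for $i\in[N]$, and they generate the action of $V$. Both actions preserve $\mu^{[N]}$ by Proposition \ref{cube:prop}(i), and $\sigma U^v=U^{\sigma v}\sigma$.

Given $c\in\mathcal{C}$, let $\widetilde Z$ be the system
\[
\widetilde T(\omega,z)=(R\omega,U^{c(\omega)}z)\qquad\text{on }(\Omega\times Z^{[N]},\ \PP\times\mu^{[N]}).
\]
Since $d(c)=1$, the map $(\omega,z)\mapsto z_{[N]}$ is a factor map from $\widetilde Z$ onto $Z$.

For $A\subseteq[N]$ with $|A|=s$, let $Z^A$ be the space of tuples $(z_B)_{B\subseteq A}$, with the projection of $\mu^{[N]}$. The group $V$ acts on $Z^A$, and $e_j$ acts trivially for every $j\in[N]\setminus A$. By Proposition \ref{cube:prop}(i) and (ii), the maps $U^{e_i}$ with $i\in A\cup\{0\}$ generate an ergodic action on $Z^A$. The \emph{share} $Y_A$ is the factor $\Omega\times Z^A$ of $\widetilde Z$.

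\begin{lem}[The shares determine $Z$]\label{recover:lem}
The system $Z$ is a factor of a joining of the $\binom Ns$ shares. Moreover $Y_A\cong Y_{\sigma A}$ for every $\sigma\in\Sigma$.
\end{lem}

\begin{proof}
We show by induction on $|B|$ that $z_B$ is measurable with respect to the factor of $\widetilde Z$ generated by the shares. If $|B|\leq s$, then $z_B$ is a coordinate of a share. Otherwise choose $I\subseteq B$ with $|I|=s+1$. The sets $B'$ with $B\setminus I\subseteq B'\subseteq B$ form a face of dimension $s+1$. By Proposition \ref{cube:prop}(ii) and (iii), $z_B$ is a function of the other coordinates $z_{B'}$ in this face, and all of them have $|B'|<|B|$. This completes the induction. The case $B=[N]$ gives the first claim.

The map $(\omega,z)\mapsto(\sigma\omega,\sigma z)$ preserves the measure. It commutes with $\widetilde T$ because $c$ is equivariant, and it carries $Y_A$ to $Y_{\sigma A}$.
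\end{proof}

\begin{lem}[The defect of a share]\label{sharedef:lem}
Suppose that $c$ realizes $\pi$ along a subsequence $\q'$ of $\q$. If $W$ is a finite self-joining of $Y_A$ over $\Omega$, then
\[
\dft_{\q'}(W)\leq1-\pi\{(j,0):j\in[N]\setminus A\}.
\]
\end{lem}

\begin{proof}
A point of $W$ has the form $(\omega,z^1,\dots,z^r)$ with $z^i\in Z^A$. After $n$ steps, each $z^i$ has been moved by $U^{c^{(n)}(\omega)}$. Fix $L$. As in Lemma \ref{defect:lem}, it is enough to consider maps of the form $\xi=(\xi_1(\omega),\xi_2(z^1,\dots,z^r))$.

Outside a set of $\omega$ whose measure tends to zero with $m$, we have
\[
\xi_1(R^{\ell q'_m}\omega)=\xi_1(\omega),\qquad c^{(\ell q'_m)}=\ell(q'_me_{J_m}+v_m)\qquad(1\leq\ell\leq L).
\]
If in addition $J_m\notin A$ and $v_m=0$, then these vectors act trivially on $Z^A$. The value of $\xi$ is then unchanged at all the times $\ell q'_m$.
\end{proof}

For $0<\eta<1$, let $\pi_\eta$ be the following distribution of $(J,v)$. The variables $J$ and $v$ are independent, and $J$ is uniform on $[N]$. With probability $1-\eta$ we have $v=0$. Otherwise $v$ is uniform on $\{e_i-e_j:0\leq i,j\leq N,\ i\neq j\}$. This distribution is invariant under all permutations of $[N]$.

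\begin{lem}[The shares are weakly mixing]\label{wm:lem}
If $c$ realizes $\pi_\eta$ along a subsequence $\q'$ of $\q$, then every share $Y_A$ is weakly mixing.
\end{lem}

\begin{proof}
Let $F\in L^2(Y_A)$ be non-zero with $F\circ\widetilde T=\zeta F$, where $\zeta=1$ is allowed. We must show that $F$ is constant. Write $F_\omega=F(\omega,\cdot)\in L^2(Z^A)$. Then
\begin{equation}\label{eigen:eq}
F_{R^n\omega}\circ U^{c^{(n)}(\omega)}=\zeta^nF_\omega\qquad(n\geq0).
\end{equation}
Since $V$ is abelian, \eqref{eigen:eq} shows that the functions $\|F_\omega\|$ and $\|F_\omega\circ U^{e_i}-F_\omega\|$ are $R$-invariant. They are therefore constant. We normalize the first to be $1$ and denote the second by $\gamma_i$.

By rigidity, $\|F_{R^{q'_m}\omega}-F_\omega\|\to0$ in probability. Combining this with \eqref{eigen:eq} and the definition of realization, we get
\begin{equation}\label{prob:eq}
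\big\|F_\omega\circ U^{q'_me_{J_m}+v_m}-\zeta^{q'_m}F_\omega\big\|\longrightarrow0\qquad\text{in probability}.
\end{equation}

Fix $j\in[N]\setminus A$. The event $(J_m,v_m)=(j,0)$ has a positive probability that does not depend on $m$. On this event the norm in \eqref{prob:eq} equals $|1-\zeta^{q'_m}|$. Hence $\zeta^{q'_m}\to1$.

Now let $i\in A\cup\{0\}$. The event $(J_m,v_m)=(j,e_i-e_j)$ also has a fixed positive probability. On this event the vector $q'_me_{J_m}+v_m$ acts on $Z^A$ as $e_i$ does. So the norm in \eqref{prob:eq} is at least $\gamma_i-|1-\zeta^{q'_m}|$, and therefore $\gamma_i=0$.

By the ergodicity of the action on $Z^A$, almost every $F_\omega$ is constant. Thus $F$ is an eigenfunction of the weakly mixing system $\Omega$, and so it is constant.
\end{proof}

\subsection{Choosing the cocycle}

\begin{proof}[Proof of Theorem \ref{share:thm}(i)]
Take $N=s+1$ and let $\Sigma$ be trivial. By Proposition \ref{generic:prop} and Baire's theorem, some $c\in\mathcal{C}$ realizes each of the distributions
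\[
\pi_{1/2},\ \delta_{(1,0)},\ \dots,\ \delta_{(N,0)}
\]
along a subsequence of $\q$, which may depend on the distribution. Let $Y_j=Y_{[N]\setminus\{j\}}$. This system is weakly mixing by Lemma \ref{wm:lem}. By Lemma \ref{sharedef:lem} it is rigid along the subsequence associated with $\delta_{(j,0)}$. By Lemma \ref{recover:lem}, $Z$ is a factor of a joining of $Y_1,\dots,Y_{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{share:thm}(ii)]
Let $\Sigma$ be the full symmetric group, and choose $0<\eta<1$ with $s/N+\eta\leq\varepsilon$. By Proposition \ref{generic:prop}, some $c\in\mathcal{C}$ realizes $\pi_\eta$ along a subsequence $\q'$. Let $Y=Y_{[s]}$, which is weakly mixing by Lemma \ref{wm:lem}. By Lemma \ref{recover:lem} all the shares are isomorphic to $Y$, so $Z$ is a factor of a $\binom Ns$-fold self-joining of $Y$. The base $\Omega$ is rigid along $\q'$. Finally, by Lemma \ref{sharedef:lem}, a finite self-joining of $Y$ over $\Omega$ has defect at most
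\[
1-\Big(1-\frac sN\Big)(1-\eta)\leq\frac sN+\eta\leq\varepsilon.\qedhere
\]
\end{proof}

\section{Finishing the proofs of Theorems \ref{distal:thm}, \ref{hidden:thm} and \ref{Main:thm}}\label{finish:sec}
It remains to bound from above the factors that can be recovered. Both arguments in this section duplicate a joining over some of its coordinates, a standard device that is also used in \cite{FPW} and \cite{K}.

\subsection{Control by the seminorms}
The next proposition is modelled on the van der Corput estimate for multiple averages in \cite[Section 12]{HK}. Disjointness allows us to shift $X$ while one of the other systems stays fixed.

\begin{prop}[A van der Corput estimate for joinings]\label{vdc:prop}
Let $X$ be ergodic, and for $1\leq j\leq n$ let $Y_j$ be a system with a factor $\Omega_j$. Assume that, for each $j$, the system $X$ is disjoint from every joining of $\Omega_1,\dots,\Omega_n$ and a $2^{j-1}$-fold self-joining of $Y_j$ over $\Omega_j$. Then for every joining $\lambda$ of $X,Y_1,\dots,Y_n$, every $f\in L^\infty(X)$ and all functions $h_j$ on $Y_j$ with $|h_j|\leq1$,
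\[
\Big|\int f(x)h_1(y_1)\cdots h_n(y_n)\,d\lambda\Big|\leq\|f\|_{U^n}.
\]
\end{prop}

\begin{proof}
Denote the integral by $I$. We use induction on $n$. If $n=1$, then $x$ and $y_1$ are independent, so $|I|\leq|\int f\,d\mu|$.

Let $n\geq2$. Write $\omega_j$ for the image of $y_j$ in $\Omega_j$, and let $\nu$ be the law of $w=(y_1,\omega_2,\dots,\omega_n)$. By the hypothesis for $j=1$, the pair $(x,w)$ has law $\mu\times\nu$. Let $\kappa_{x,w}$ be the conditional law of $(y_2,\dots,y_n)$ given $(x,w)$. For $t\geq0$ define
\[
\lambda_t=\iint\delta_x\times\kappa_{x,w}\times\kappa_{T^tx,w}\,d\mu(x)\,d\nu(w).
\]
The map $T^t\times\mathrm{Id}$ preserves $\mu\times\nu$. Therefore $\lambda_t$ is well defined, and both copies of $(y_2,\dots,y_n)$ have the same law as under $\lambda$. The measure $\lambda_t$ is invariant, because $\kappa$ is equivariant and $T^t$ commutes with $T$. Both copies of $y_j$ lie above the point $\omega_j$ recorded in $w$.

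Thus $\lambda_t$ is a joining of $X$ with systems $Y_2^{(t)},\dots,Y_n^{(t)}$, where $Y_j^{(t)}$ is a $2$-fold self-joining of $Y_j$ over $\Omega_j$. A $2^{j-2}$-fold self-joining of $Y_j^{(t)}$ over $\Omega_j$ is a $2^{j-1}$-fold self-joining of $Y_j$ over $\Omega_j$. Hence these $n-1$ systems satisfy the hypothesis of the proposition.

Set $G(x,w)=f(x)\int h_2\cdots h_n\,d\kappa_{x,w}$, so that $I=\iint G(x,w)h_1(y_1)\,d\mu\,d\nu$. By the Cauchy--Schwarz inequality and the mean ergodic theorem for $T$,
\begin{align*}
I^2&\leq\int\Big(\int G(x,w)\,d\mu(x)\Big)^2d\nu(w)\\
&=\lim_{M\to\infty}\frac1M\sum_{t=0}^{M-1}\iint G(x,w)G(T^tx,w)\,d\mu\,d\nu\\
&=\lim_{M\to\infty}\frac1M\sum_{t=0}^{M-1}\int(f\cdot T^tf)(x)\prod_{j=2}^nh_j(y_j)h_j(y_j')\,d\lambda_t.
\end{align*}
The induction hypothesis and H\"older's inequality now give
\[
I^2\leq\limsup_{M\to\infty}\frac1M\sum_{t=0}^{M-1}\|f\cdot T^tf\|_{U^{n-1}}\leq\|f\|_{U^n}^2.\qedhere
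\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main:thm}]
The implication (i)$\Rightarrow$(ii) was proved in Section \ref{exist:sec}, and (ii)$\Rightarrow$(iii) is trivial. Assume (iii), and apply Proposition \ref{vdc:prop} with all the $\Omega_j$ trivial. If $E(f|Z_{n-1}(X))=0$, then $\|f\|_{U^n}=0$. So in every joining, $f(x)$ is orthogonal to all functions of $(y_1,\dots,y_n)$. Lemma \ref{common:lem} gives (i).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{hidden:thm}]
Let $Y$, $\Omega$ and $\q$ be as in Section \ref{exist:sec}. Let $W$ be a joining of finitely many copies of $\Omega$ and of one finite self-joining of $Y$ over $\Omega$. Since $Y$ is ergodic, almost every ergodic component of $W$ is of the same form. By \eqref{Y:eq} and Lemma \ref{defect:lem}(ii), such a component has defect at most $\varepsilon<1$ along $\q$. By Theorem \ref{crit:thm}(i) and Lemma \ref{dec:lem}, $W$ is disjoint from $X$.

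Hence Proposition \ref{vdc:prop} applies for every $n$, with $Y_j=Y$ and $\Omega_j=\Omega$. If $E(f|Z_\infty(X))=0$, then $\|f\|_{U^n}=0$ for all $n$. In any joining of $X$ with a countable self-joining of $Y$, the function $f(x)$ is therefore orthogonal to all products $h_1(y_1)\cdots h_n(y_n)$. These products span a dense subspace of the functions of $(y_1,y_2,\dots)$. By Lemma \ref{common:lem}, $\F_Y(X)\leq Z_\infty(X)$.
\end{proof}

\subsection{Control by the distal factor}

\begin{proof}[Proof of Theorem \ref{distal:thm}]
Consider a joining of $X$ with countably many copies of $Y$. Let $\mathcal{W}_n$ be the factor generated by $D$ and by $y_1,\dots,y_n$. We prove by induction on $n$ that
\begin{equation}\label{rel:eq}
E(f(x)|\mathcal{W}_n)=0\quad\text{for all }f\in L^\infty(X)\text{ with }E(f|D)=0.
\end{equation}
This is clear for $n=0$.

Assume it for $n-1$, so that $E(g(x)|\mathcal{W}_{n-1})=E(g|D)$ for every bounded $g$. Form the relatively independent square of the whole joining over $\mathcal{W}_{n-1}$. In it, the pair $(x,x')$ has the law of $X\times_DX$, which is an ergodic $2$-fold self-joining of $X$. The pair $(y_n,y_n')$ is a $2$-fold self-joining of $Y$. By the hypothesis and Lemma \ref{dec:lem}, these two pairs are independent. Hence for $f$ as in \eqref{rel:eq} and $h\in L^\infty(Y)$,
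\begin{align*}
\|E(f(x)h(y_n)|\mathcal{W}_{n-1})\|^2&=E\big(f(x)f(x')\big)\,E\big(h(y_n)h(y_n')\big)\\
&=\|E(f|D)\|^2\,E\big(h(y_n)h(y_n')\big)=0.
\end{align*}
So $f(x)$ is orthogonal to all products of $h(y_n)$ with bounded $\mathcal{W}_{n-1}$-measurable functions. This proves \eqref{rel:eq} for $n$.

Letting $n\to\infty$ and using Lemma \ref{common:lem}, we obtain $\F_Y(X)\leq D$. By the structure theorem of Furstenberg and Zimmer \cite{F77,Zim}, the system $X\times_DX$ is ergodic when $D$ is the maximal distal factor. This gives the last assertion.
\end{proof}

\section{Mutually disjoint systems with prescribed obstructions}\label{example:sec}
In this section we prove Theorem \ref{example:thm}. Following the proof of \cite[Theorem 1.4]{K}, we multiply each rotation by a weakly mixing system whose self-joinings contain the other rotation. Theorem \ref{share:thm} lets us do this while keeping control of all the $k$-fold self-joinings.

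\subsection{The systems}
Let $K_1$ and $K_2$ be the rotations by $\alpha$ and by $\beta$. They are ergodic and disjoint, so the rotation by $(\alpha,\beta)$ on $K_1\times K_2$ is ergodic, and hence minimal. Choose a sequence $\q$ with $q_1>1$ and
\[
q_m(\alpha,\beta)\longrightarrow(\alpha,0).
\]
Then $K_1$ is rigid along $\q-1$ and $K_2$ is rigid along $\q$.

Let $N=2k+1$, and choose $\varepsilon$ with $1/N<\varepsilon<1/(2k)$. Ergodic rotations are of order $1$. Apply Theorem \ref{share:thm}(ii) to $K_1$ and $\q$, obtaining a system $W_1$ and a subsequence $\q'$. Then apply it to $K_2$ and $\q'-1$, obtaining a system $W_2$ and a subsequence $\q''-1$. Both systems are weakly mixing, $K_i$ is a factor of an $N$-fold self-joining of $W_i$, and
\[
\dft_{\q''}(W_1)\leq\varepsilon,\qquad\dft_{\q''-1}(W_2)\leq\varepsilon.
\]
Define
\[
X=K_1\times W_2,\qquad Y=K_2\times W_1.
\]

\subsection{Proof of Theorem \ref{example:thm}}
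The systems $X$ and $Y$ are ergodic, because $W_1$ and $W_2$ are weakly mixing. By Lemma \ref{defect:lem},
\[
\dft_{\q''-1}(X)\leq\varepsilon,\qquad\dft_{\q''}(Y)\leq\varepsilon,
\]
and both have zero entropy.

Let $X'$ and $Y'$ be ergodic $k$-fold self-joinings of $X$ and of $Y$. By Lemma \ref{defect:lem}(ii),
\[
\dft_{\q''-1}(X')+\dft_{\q''}(Y')\leq2k\varepsilon<1.
\]
Theorem \ref{crit:thm}(ii) shows that $X'$ and $Y'$ are disjoint. Thus $X$ and $Y$ are mutually $k$-fold disjoint.

The rotation $K_1$ is a factor of an $N$-fold self-joining of $W_1$, and hence of an $N$-fold self-joining of $Y$. So $K_1\leq\F_Y(X)$. On the other hand, $X\times_{K_1}X\cong K_1\times W_2\times W_2$ is ergodic. Since $k\geq2$, Theorem \ref{distal:thm} gives $\F_Y(X)\leq K_1$. The same argument shows that $\F_X(Y)=K_2$.\qed

\appendix
\section{Some facts about joinings}
The following facts are standard. A general reference is \cite{G}.

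\begin{lem}[Ergodic decomposition]\label{dec:lem}
Almost every ergodic component of a joining of ergodic systems is a joining of the same systems. If $X$ is ergodic and disjoint from almost every ergodic component of a system $W$, then $X$ is disjoint from $W$.
\end{lem}

\begin{proof}
A factor map sends the ergodic decomposition of a measure to the ergodic decomposition of its image. This gives the first claim. For the second, let $\lambda=\int\lambda_t\,dt$ be the ergodic decomposition of a joining of $X$ and $W$. Almost every $\lambda_t$ is a joining of $\mu$ with an ergodic component $\nu_t$ of $W$, and so equals $\mu\times\nu_t$. Now integrate over $t$.
\end{proof}

\begin{lem}[Compactness]\label{compact:lem}
Every sequence of joinings of a fixed finite family of systems has a subsequence that converges to a joining, in the sense that the integrals of all products $f_1(x_1)\cdots f_r(x_r)$ of bounded measurable functions converge.
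\end{lem}

\begin{proof}
Choose compact metric models and take a weak$^*$ limit. The marginals are fixed, so the convergence extends from continuous to bounded measurable functions by approximation in $L^1$. The limit is therefore invariant.
\end{proof}

\begin{lem}[Conditioning on an invariant set]\label{cond:lem}
Let $\rho$ be a self-joining of an ergodic measure $\lambda$, and let $E$ be an invariant set with $\rho(E)>0$. Then every coordinate has law $\lambda$ under $\rho(\cdot|E)$.
\end{lem}

\begin{proof}
This law is invariant and absolutely continuous with respect to the ergodic measure $\lambda$.
\end{proof}

\begin{lem}[Locating common factors]\label{common:lem}
Let $D$ be a factor of $X$ and let $W$ be a system. Suppose that in every joining of $X$ and $W$, each bounded $f$ with $E(f|D)=0$ is orthogonal to $L^2(W)$. Then every factor $Z$ of $X$ that is isomorphic to a factor of $W$ satisfies $Z\leq D$.
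\end{lem}

\begin{proof}
Take the relatively independent joining of $X$ and $W$ over $Z$. In it, every $\varphi\in L^\infty(Z)$ coincides with a function on $W$. Hence $f=\varphi-E(\varphi|D)$ satisfies $\|f\|^2=\langle f,\varphi\rangle=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} T. Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems 30 (2010), 321--338.

\bibitem{BJLR} V. Bergelson, A. del Junco, M. Lema\'nczyk and J. Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems 34 (2014), 1464--1502.

\bibitem{EG} T. Eisner and S. Grivaux, \emph{Hilbertian Jamison sequences and rigid dynamical systems}, J. Funct. Anal. 261 (2011), 2013--2052.

\bibitem{F67} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

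\bibitem{F77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem{FPW} H. Furstenberg, Y. Peres and B. Weiss, \emph{Perfect filtering and double disjointness}, Ann. Inst. H. Poincar\'e Probab. Statist. 31 (1995), 453--465.

\bibitem{G} E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{GTW} E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems 20 (2000), 1355--1370.

\bibitem{GW} E. Glasner and B. Weiss, \emph{Processes disjoint from weak mixing}, Trans. Amer. Math. Soc. 316 (1989), 689--703.

\bibitem{H} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009), 31--49.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

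\bibitem{dJ} A. del Junco, \emph{Disjointness of measure-preserving transformations, minimal self-joinings and category}, in Ergodic theory and dynamical systems I, Progr. Math. 10, Birkh\"auser, 1981, 81--89.

\bibitem{KS} A. B. Katok and A. M. Stepin, \emph{Approximations in ergodic theory}, Russian Math. Surveys 22 (1967), no. 5, 77--102.

\bibitem{K} I. Kousek, \emph{Disjointness in ergodic theory and lack of common factors}, arXiv:2612.48550.

\bibitem{LL} M. Lema\'nczyk and E. Lesigne, \emph{Ergodicity of Rokhlin cocycles}, J. Anal. Math. 85 (2001), 43--86.

\bibitem{LP} M. Lema\'nczyk and F. Parreau, \emph{Rokhlin extensions and lifting disjointness}, Ergodic Theory Dynam. Systems 23 (2003), 1525--1550.

\bibitem{LPT} M. Lema\'nczyk, F. Parreau and J.-P. Thouvenot, \emph{Gaussian automorphisms whose ergodic self-joinings are Gaussian}, Fund. Math. 164 (2000), 253--293.

\bibitem{LRR} E. Lesigne, B. Rittaud and T. de la Rue, \emph{Weak disjointness of measure-preserving dynamical systems}, Ergodic Theory Dynam. Systems 23 (2003), 1173--1198.

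\bibitem{R} D. J. Rudolph, \emph{An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. 35 (1979), 97--122.

\bibitem{Sh} A. Shamir, \emph{How to share a secret}, Comm. ACM 22 (1979), 612--613.

\bibitem{Z} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. 20 (2007), 53--97.

\bibitem{Zim} R. J. Zimmer, \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. 20 (1976), 555--588.

\end{thebibliography}

\end{document}
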